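# The edge density that forces an F-tiling, for every graph F

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu, Sun and Wang determined asymptotically how many edges force βn vertex-disjoint copies of one six-vertex tree, and asked for the answer for all trees. We give a formula for every bipartite graph and for every clique. For an arbitrary graph F, we show that the threshold is attained by a construction from an explicit finite list of patterns, and is a computable piecewise quadratic function of β.

## 1. Introduction

Let F be a graph with m vertices, chromatic number r ≥ 2 and maximum degree Δ. Let ex(n, kF) be the maximum number of edges in an n-vertex graph without k vertex-disjoint copies of F. Isolated vertices of F play no role when km ≤ n, so we assume there are none. For 0 < β < 1/m put

$$\pi_F(\beta)=\lim_{n\to\infty}\frac{2\,\mathrm{ex}(n,\lceil\beta n\rceil F)}{n^2}.$$

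The limit exists by Lemma 5. For bipartite F, let s be the least size of a colour class in a proper 2-colouring, and let τ be the vertex cover number. Thus τ ≤ s ≤ m/2.

### Previous results

Komlós [8] solved the minimum degree version of this problem for every F. For edge density, the best results I know of that cover the whole range of β are the following.

* Erdős and Gallai [3] solved the case F = K₂.
* Grosu and Hladký [5] proved that $\pi_F(\beta)\le\max\{s\beta(2-s\beta),m^2\beta^2\}$ for bipartite F. This is sharp when τ = s.
* Chen, Liu, Sun and Wang [2] proved that $\pi_H(\beta)=\max\{6\beta(1-3\beta),36\beta^2\}$, where H is the six-vertex tree with two vertices of degree 3. They noted that their proof extends to balanced blow-ups of H, and asked for the answer for all trees [2, Problem 6.4].
* Allen, Böttcher, Hladký and Piguet [1] solved the case K₃ exactly for large n, and posed the problem for larger cliques. Hou, Hu, Liu and Zhang [7] solved the case K₄ with error O(n), and proposed r + 1 candidate constructions for $K_r$ when r ≥ 5.

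### New results

Let F be bipartite. Consider the partitions $V(F)=C_0\cup C_1\cup C_2$, with empty parts allowed, in which $C_0$ and $C_1$ are independent. Define

$$P=\{(p,q): p\le q,\ \ p|C_1|+q|C_2|\ge1\text{ for all such partitions}\}.$$

Define P′ in the same way, using only the partitions in which $C_2$ is also independent. These are unbounded convex polygons with $P\subseteq P'\subseteq\{1/s\le p\le q\}$. Put

$$\beta_0(p,q)=\frac{p(q-p)}{2q-p}.$$

**Theorem 1 (all bipartite graphs).** If F is bipartite, then $\pi_F(\beta)$ is the largest of the following numbers:

* (i) $m^2\beta^2$;
* (ii) $2s\beta(1-s\beta)$;
* (iii) $1-\dfrac{(q-\beta)^2}{q^2+(q-p)^2}$, for each vertex (p,q) of P with $\beta\ge\beta_0(p,q)$;
* (iv) $\dfrac23-\dfrac{(p+q-3\beta)^2}{6(p^2-pq+q^2)}$, for each vertex (p,q) of P′ with $\beta\ge\beta_0(p,q)$.

The corresponding constructions are (i) a clique with isolated vertices, (ii) a complete bipartite graph, (iii) a clique joined to a complete bipartite graph, one side of which may be empty, and (iv) a complete tripartite graph. In particular, Theorem 1 solves [2, Problem 6.4] asymptotically.

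**Corollary 2.** Let F be bipartite.

(a) If 3τ ≤ 2s, then $\pi_F(\beta)=\max\{2s\beta(1-s\beta),m^2\beta^2\}$.

(b) If τ < s, then $\pi_F(\beta)=2s\beta(1-s\beta)$ for all sufficiently small β.

(c) There is a 16-vertex tree F with

$$\pi_F(\beta)=\begin{cases}14\beta(1-7\beta),&0<\beta\le \frac1{35},\\[2pt] 1-\frac{(4-21\beta)^2}{17},&\frac1{35}\le\beta\le\frac{6-\sqrt{17}}{57},\\[2pt] 12\beta-36\beta^2,&\frac{6-\sqrt{17}}{57}\le\beta\le\frac3{73},\\[2pt] 256\beta^2,&\frac3{73}\le\beta<\frac1{16}.\end{cases}$$

(d) For some F and β, a term of type (iv) exceeds all terms of types (i)–(iii).

Part (a) covers H, its balanced blow-ups, and every double star whose centres both have degree at least 3. It therefore contains the main theorem of [2]. Part (b) shows that the Grosu–Hladký bound is not sharp for small β whenever τ < s, which answers [2, Problem 6.3] affirmatively for graphs. Parts (c) and (d) show that all four types in Theorem 1 are needed.

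**Theorem 3 (all cliques).** For r ≥ 3, the number $1-\pi_{K_r}(\beta)$ is the smallest of

* (A) $\dfrac{(1-i\beta)^2}{r-i}$, for $i=1,\dots,r-1$;
* (B) $\dfrac1{r-1}-4\beta^2$, included if $\beta\le\dfrac1{2(r-1)}$;
* (C) $\dfrac{1-(r(r-1)\beta-r+2)^2}{r-1}$, included if $\beta\ge\dfrac{r-2}{r(r-1)}$.

This solves the problem of [1] asymptotically. The formula has r + 1 terms, the number predicted in [7], and the constructions extend those of [1, 7].

To state the result for general F we need some definitions. A *pattern* T is a finite graph in which loops are allowed. Its adjacency matrix A has $A_{vv}=1$ exactly at the looped vertices. A *cover* is a weighting $w:V(T)\to[0,\infty)$ such that

$$\sum_{u\in V(F)}w_{\varphi(u)}\ge1\quad\text{for every homomorphism }\varphi:F\to T.$$

A triple (T,w,x) is *β-feasible* if w is a cover, x is a probability vector on V(T), and w·x ≤ β. Its *value* is $x^{\mathsf T}Ax$. We call $x_v$ the *mass* of v and write $x(S)=\sum_{v\in S}x_v$.

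A *block* is a complete graph on at most Δ + 1 vertices with at most one loop. A *staircase with ℓ steps* consists of a loopless clique $v_1,\dots,v_\ell$ and possibly empty blocks $B_1,\dots,B_\ell$. Distinct blocks are completely joined. The vertex $v_i$ is joined to all of $B_j$ if j < i, and to none of $B_j$ otherwise.

**Theorem 4 (all graphs).** For every F, the number $\pi_F(\beta)$ is the maximum value of a β-feasible triple whose pattern is a block or a staircase with at most r − 1 steps. In particular, (r−1)(Δ+2) parts suffice. The function $\pi_F$ consists of finitely many quadratic pieces with rational coefficients, and can be computed from F.

All these results determine ex up to o(n²). For K₂, K₃ and K₄, the error terms in [3, 1, 7] are sharper.

**Method.** The passage to covers by linear programming duality follows Hladký, Hu and Piguet [6]. We then use a minimal-support argument in the style of Motzkin and Straus [10]; Füredi and Maleki [4] give a related symmetrization with several constraints. The main new step is Lemma 6, especially part (c).

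## 2. Reduction to patterns

For β > 0, let Π(β) be the supremum of the values of all β-feasible triples.

**Lemma 5.** For 0 < β < 1/m, the limit $\pi_F(\beta)$ exists and equals Π(β).

*Proof.* The function Π is nondecreasing. For 0 < θ < 1, multiply all masses by θ and add an isolated vertex of weight 0 and mass 1 − θ. This shows that Π(θβ) ≥ θ²Π(β). Hence Π is continuous.

For the lower bound, take a β′-feasible triple with β′ < β. Replace each vertex v by $x_vn+O(1)$ vertices of weight $w_v$, forming a clique if v is looped and an independent set otherwise. Replace each other edge by a complete bipartite graph. The total weight is at most β′n + O(1), and each copy of F has weight at least 1. For large n there are therefore fewer than βn disjoint copies. The graph has $(x^{\mathsf T}Ax)n^2/2+O(n)$ edges. Now take the supremum over triples and let β′ → β.

For the upper bound, let G have n vertices and fewer than βn disjoint copies of F. Fix a small η > 0. For large n, the regularity lemma and the embedding lemma (see [9]) give disjoint sets $V_1,\dots,V_t$ of a common size n′, and a simple graph R on {1,…,t}, with these properties:

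* t is bounded in terms of η and F, and tn′ ≥ (1−η)n;
* $2e(G)/n^2\le 2e(R)/t^2+O(\eta)$;
* for every homomorphism φ: F → R and all sets $U_i\subseteq V_i$ with $|U_i|\ge\eta n'$, there is a copy of F in G in which each vertex u lies in $U_{\varphi(u)}$.

Choose $a_\varphi\ge0$, indexed by the homomorphisms F → R, to maximize $\nu=\sum a_\varphi$ subject to $\sum_\varphi a_\varphi|\varphi^{-1}(i)|\le1$ for all i. By the third property, we can greedily embed $\lfloor(1-\eta)n'a_\varphi\rfloor$ copies of F for each φ, all disjoint. Hence $(1-\eta)n'\nu-t^m\le\beta n$, and so

$$\nu/t\le\beta(1-\eta)^{-2}+o(1).$$

By linear programming duality, R has a cover of total weight ν. Taking uniform masses gives $2e(R)/t^2\le\Pi(\beta(1-\eta)^{-2}+o(1))$. Let n → ∞ and then η → 0. ∎

## 3. The structure of optimal patterns

Fix 0 < β < 1/m. Let $\Pi_M(\beta)$ be the largest value of a β-feasible triple whose pattern is loopless and has at most M vertices. The maximum exists by compactness, since weights may be truncated at 1.

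A looped vertex v can be replaced by a loopless t-clique whose vertices have weight $w_v$ and mass $x_v/t$. This preserves feasibility and lowers the value by $x_v^2/t$. Therefore

$$\pi_F(\beta)=\sup_M\Pi_M(\beta).\tag{1}$$

Call a loopless triple a *minimal optimum* if, for some M, it attains $\Pi_M(\beta)$ with as few vertices as possible. By (1), to bound $\pi_F$ from above it suffices to bound the values of minimal optima.

All masses in a minimal optimum are positive. Moreover, replacing w by any other cover w′ with w′·x ≤ β gives another minimal optimum. We use this freedom in Sections 4 and 6.

**Lemma 6.** Let (T,w,x) be a minimal optimum.

(a) There are μ ∈ ℝ and λ ≥ 0 such that $(Ax)_v=\mu+\lambda w_v$ for every v, and λ(w·x − β) = 0. The value is μ + λβ.

(b) Distinct nonadjacent vertices have different weights.

(c) If T is not complete, then V(T) splits into two nonempty cliques $K=\{v_1,\dots,v_\ell\}$ and Y, with ℓ ≤ r − 1. The sets $Y_i$ of non-neighbours of $v_i$ in Y satisfy

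$$Y=Y_1\supseteq Y_2\supseteq\dots\supseteq Y_\ell.$$

*Proof.* Part (a) is the Karush–Kuhn–Tucker condition for x. It applies because the constraints on x are linear and all masses are positive.

We claim that

$$u^{\mathsf T}Au<0\quad\text{whenever }u\ne0,\ \ \sum_vu_v=0,\ \ w\cdot u=0.\tag{2}$$

By (a), $u^{\mathsf T}Ax=0$, so replacing x by x + tu changes the value by $t^2u^{\mathsf T}Au$. If (2) failed, we could increase t until some mass vanished, and then delete that vertex. This would contradict optimality or minimality.

Let $e_v$ denote the unit vector at v. If distinct nonadjacent vertices v, v′ had equal weights, then $u=e_v-e_{v'}$ would violate (2). This proves (b).

For (c), write each non-edge as (a,b) with $w_a<w_b$. Call a its light end and b its heavy end. For two distinct non-edges (a,b) and (a′,b′), apply (2) to

$$u=\frac{e_b-e_a}{w_b-w_a}-\frac{e_{b'}-e_{a'}}{w_{b'}-w_{a'}}.$$

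The quadratic form vanishes on each of the two fractions separately, so we obtain

$$A_{aa'}+A_{bb'}>A_{ab'}+A_{a'b}.\tag{3}$$

If b = a′, the left side of (3) is 0, which is impossible. Thus no vertex is both a light end and a heavy end. Let Y be the set of heavy ends and let K = V(T) ∖ Y. Both sets are cliques.

If two vertices a, a′ ∈ K had incomparable sets of non-neighbours in Y, we could choose b, b′ so that the right side of (3) equals 2. This is also impossible. The sets of non-neighbours are therefore nested, and their union is Y. Label K accordingly. Then $v_1$ is nonadjacent to, and lighter than, every vertex of Y.

It remains to prove that ℓ ≤ r − 1. Let x′ be the probability vector on K obtained from x by moving all the mass of Y to $v_1$. Then w·x′ ≤ β, and

$$1-x'_v\ge(Ax)_v=\mu+\lambda w_v\qquad(v\in K).$$

Among the probability vectors y on K with w·y ≤ β, choose the one of least Euclidean norm. These vectors form a convex set containing x′, so y·x′ ≥ ‖y‖².

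Suppose that w·y = β. Then the value of (T[K],w,y) is

$$1-\|y\|^2\ge\sum_{v\in K}y_v(1-x'_v)\ge\mu+\lambda\beta.$$

This contradicts the minimality of T.

Hence w·y < β. So y is a local, and therefore global, minimizer of the norm on the whole simplex. It is thus uniform, and the average weight on K is less than β < 1/m.

If ℓ ≥ r, map the classes of a proper r-colouring of F to K by a uniformly random injection. The resulting homomorphism has expected weight less than 1, which is impossible because w is a cover. ∎

**Proof of Theorem 4.** Take a minimal optimum. If T is complete, regard V(T) as a single class. Otherwise use the classes $B_j=Y_j\setminus Y_{j+1}$, where $Y_{\ell+1}=\emptyset$. Each class is a clique whose vertices have the same neighbours outside it. The pattern has the required form except that the classes may be too large.

Suppose a class has more than Δ + 1 vertices. Keep only its Δ + 1 lightest vertices. Put a loop on the heaviest retained vertex v, and move the mass of the deleted vertices to v. The value does not decrease, and w·x does not increase.

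To see that w is still a cover, take a homomorphism from F to the new pattern. Process the vertices mapped to v one at a time. Reassign each to a retained vertex of the class that is not the current image of any of its at most Δ neighbours. The result is a homomorphism to the old pattern, and its weight is no larger.

Apply this to each class. There are finitely many resulting patterns, so compactness, (1) and Lemma 5 prove the first assertion.

For the last assertion, note that the covers of a fixed pattern form a rational polyhedron in the nonnegative orthant, on which w·x is minimized at a vertex. So only finitely many pairs (T,w) matter. They are rational and do not depend on β.

For such a pair, take an optimal x with minimal support S. Let E be the affine space of vectors y supported on S with coordinate sum 1. If w·x = β and w is nonconstant on S, also impose w·y = β in the definition of E. Then x is a local maximizer on E.

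The quadratic form is negative definite on the directions u of E. This follows as for (2), after choosing the sign of u so that w·u ≤ 0. Hence x is the unique critical point on E, and solving the linear equations gives $x=x^{(0)}+\beta x^{(1)}$ with rational vectors $x^{(0)},x^{(1)}$.

There are finitely many such affine families, and they can be enumerated. Each is feasible on an interval of β with rational endpoints, where its value is a rational polynomial of degree at most 2. The function $\pi_F$ is their upper envelope. ∎

## 4. Bipartite graphs

In this section F is bipartite. A *weighted triangle* is a triangle on the vertices 0, 1, 2 with weights 0, p, q, where 1/s ≤ p ≤ q, and possibly with a loop at vertex 2. With the loop, the weights form a cover exactly when (p,q) ∈ P. Without it, they form a cover exactly when (p,q) ∈ P′.

**Lemma 7.** Let 1/s ≤ p ≤ q. Maximize the value of a weighted triangle over probability vectors x with $px_1+qx_2\le\beta$.

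If β ≥ β₀(p,q), the maximum is expression (iii) with the loop and expression (iv) without it. If β < β₀(p,q), the maximum is at most (ii) in both cases.

*Proof.* Note that q ≥ p ≥ 2/m > 2β.

With the loop, the value is $1-x_0^2-x_1^2$, and the constraint reads $qx_0+(q-p)x_1\ge q-\beta$. Cauchy–Schwarz gives the upper bound (iii), with equality at

$$(x_0,x_1)=\frac{q-\beta}{q^2+(q-p)^2}\,(q,\ q-p).$$

This point satisfies $x_0+x_1\le1$ exactly when β ≥ β₀.

Without the loop, the value is $\frac23-\sum(x_i-\frac13)^2$. Put $\bar w=(p+q)/3>\beta$ and $D=\sum(w_i-\bar w)^2=\frac23(p^2-pq+q^2)$. The constraint reads $\sum(x_i-\frac13)(\bar w-w_i)\ge\bar w-\beta$. Cauchy–Schwarz gives the upper bound (iv), with equality at

$$x_i=\tfrac13+(\bar w-\beta)(\bar w-w_i)/D.$$

The smallest coordinate is $x_2$, and it is nonnegative exactly when β ≥ β₀.

Finally, let β < β₀ and a = β/p. Then a < 1/2 and 1 − a ≤ (1−2a)q/p. Therefore

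$$(1-a)x_0+ax_1=1-a-(1-2a)x_1-(1-a)x_2\ge1-a-(1-2a)a=(1-a)^2+a^2.$$

By Cauchy–Schwarz, $x_0^2+x_1^2\ge(1-a)^2+a^2$. The value is thus at most 2a(1−a). This is at most (ii), because a ≤ sβ < 1/2. ∎

**Lemma 8.** If a minimal optimum has value greater than m²β², then some β-feasible weighted triangle has at least the same value.

*Proof.* **Step 1: T is complete, and we may assume that its least weight is 0.**

By Lemma 6(c) with r = 2, the pattern T consists of a clique C and at most one further vertex, which is isolated. The value is at most x(C)², so x(C) > mβ. Hence $a=\min_C w$ is less than 1/m.

Define w′ = (w − a)/(1 − ma) on C, and w′ = 0 outside C. Every homomorphism from F has its image in C, so w′ is a cover. Also

$$w'\cdot x\le\frac{\beta-a\,x(C)}{1-ma}\le\beta.$$

Replace w by w′. Some vertex of C now has weight 0, so Lemma 6(b) rules out the further isolated vertex.

Label the vertices 0,…,k so that $0=w_0\le w_1\le\dots\le w_k$. The value is positive, so k ≥ 1. The cover condition gives $w_1\ge1/s\ge2/m$.

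If k = 2, we are done. If k = 1, add a third vertex of mass 0 and weight $\max\{1,w_1\}$. So assume k ≥ 3.

Put $N=\sum x_i^2$, so that the value is 1 − N. In Lemma 6(a) we have λ > 0, since otherwise x would be uniform and $w\cdot x\ge\frac34\cdot\frac2m>\beta$. It follows that

$$w\cdot x=\beta,\qquad \lambda(w_i-\beta)=N-x_i,\qquad x_0\ge x_1\ge\dots\ge x_k.\tag{4}$$

**Step 2: two smaller patterns.**

For j ∈ {1,2}, form $T_j$ by replacing the vertices j,…,k with a single looped vertex ∗ of weight $w_*=(w_j+w_{j+1})/2$, joined to all remaining vertices.

These weights form a cover. Indeed, given a homomorphism F → $T_j$, split the preimage of ∗ into two independent sets. Send the larger set to j and the smaller to j + 1. This gives a homomorphism to T whose weight is no larger.

**Step 3: if N ≥ 1/2, use $T_2$.**

Let $c=(x_2+x_3)/2\le1/4$ and $Q=(x_0-c)^2+(x_1-c)^2$. Since $x_i\le2c$ for i ≥ 2, and 2 ≥ 1/N, we have

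$$Q=N-2c+2c^2+\sum_{i\ge2}x_i(2c-x_i)\ge\frac{(N-c)^2}{N}>0.$$

Put t = (N − c)/Q. Then 0 < t ≤ N/(N − c) ≤ 1/(1 − 2c). Define

$$y_0=t(x_0-c),\qquad y_1=t(x_1-c),\qquad y_*=1-y_0-y_1.$$

These masses are nonnegative, because $x_0\ge x_1\ge c$ and $x_0+x_1-2c\le1-2c$. By (4),

$$\lambda(w\cdot y-\beta)=N-(y_0x_0+y_1x_1+y_*c)=N-c-tQ=0.$$

So the looped triangle $T_2$ with masses y is β-feasible. Its value is $1-(N-c)^2/Q\ge1-N$, as required.

**Step 4: if N < 1/2, use $T_1$.**

Write $p=w_1$ and $q=w_2$. Give ∗ the mass 2β/(p+q) < 1, and give vertex 0 the remaining mass. This triple is β-feasible. It can be viewed as a looped triangle with weights $0,w_*,w_*$ whose middle vertex has mass 0.

Suppose for a contradiction that its value $1-(1-2\beta/(p+q))^2$ is less than 1 − N. Put

$$z=\sqrt N<1/\sqrt2,\qquad d=1-p/q\in[0,1),\qquad \rho=\sqrt{1+d^2}.$$

Then

$$\frac\beta q<\Big(1-\frac d2\Big)(1-z),\qquad \frac\beta q<\frac{1-d}2\sqrt{1-z^2},\qquad \frac\beta q\ge1-x_0-dx_1\ge1-\rho z.$$

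The first inequality is our supposition. The second follows from m²β² < 1 − N and m ≥ 2/p. The third follows from $\beta\ge px_1+q(1-x_0-x_1)$ and Cauchy–Schwarz.

The first and third inequalities give

$$d/2<z(\rho-1+d/2)\le z(d^2+d)/2.$$

Thus d > 0 and 1 + d > 1/z > √2. In particular, d > 2/5.

The second and third give $1<\rho z+\frac{1-d}2\sqrt{1-z^2}$. The right side is increasing in z on $[0,1/\sqrt2]$, so

$$\sqrt2<\sqrt{1+d^2}+\frac{1-d}2.$$

This last expression is convex in d. It is less than 1.38 at d = 2/5 and equals √2 at d = 1. It is therefore at most √2 on [2/5, 1], a contradiction. ∎

**Proof of Theorem 1.** For the lower bound (i), take a looped vertex of weight 1/m and mass mβ, together with an isolated vertex of weight 0. For (ii), take an edge with weights 0, 1/s and masses 1 − sβ, sβ. Lemma 7 supplies (iii) and (iv). By Lemma 5, all of these are lower bounds for $\pi_F(\beta)$.

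For the upper bound, by (1) and Lemma 8 it suffices to bound the value of a β-feasible weighted triangle. Keeping x fixed, replace (p,q) by a vertex of P or P′, as appropriate, that minimizes $px_1+qx_2$. Now apply Lemma 7. ∎

## 5. Proof of Corollary 2

Split a minimum vertex cover of F into independent sets $C_1,C_2$ with $|C_1|\ge|C_2|$, and let $C_0$ be its complement. Every (p,q) ∈ P′ then satisfies τ(p+q)/2 ≥ 1. Hence

$$P\subseteq P'\subseteq R:=\{(p,q):1/s\le p\le q,\ p+q\ge2/\tau\}.$$

The vertices of R are (1/τ, 1/τ) and $(p^*,q^*)=(1/s,\,2/\tau-1/s)$. Adding a loop does not decrease the value. Minimizing $px_1+qx_2$ over R and applying Lemma 7 therefore gives

$$\pi_F(\beta)\le\max\Big\{m^2\beta^2,\ \ 2s\beta(1-s\beta),\ \ \tau\beta(2-\tau\beta),\ \ 1-\frac{(q^*-\beta)^2}{(q^*)^2+(q^*-p^*)^2}\Big\},\tag{5}$$

where the last term is included only if $\beta\ge\beta_0(p^*,q^*)$.

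The bound (5) remains valid if τ is replaced by any real number in [τ, s], since this only enlarges R. Also (1/τ, 1/τ) ∈ P, because $C_1\cup C_2$ is always a vertex cover. So equality holds in (5) whenever $(p^*,q^*)\in P$.

**(a)** Use (5) with 2s/3 in place of τ, and put y = sβ. Note that m²β² ≥ 4y².

The third term is at most 4y/3. This is at most 2y(1−y) if y ≤ 1/3, and at most 4y² if y ≥ 1/3. The fourth term is 1 − (2−y)²/5, and it is included only if y ≥ 1/3. In that range it is at most 4y², because (3y−1)(7y+1) ≥ 0. Only (i) and (ii) remain, and both are lower bounds.

**(b)** If τ < s, then $\beta_0(p^*,q^*)>0$, so the fourth term is absent for small β. The other three terms vanish at 0, and the second has strictly the largest derivative there.

**(c)** Define a tree $H_k$ as follows. Take a path $a_0y_1a_1\dots y_ka_k$. Join each $y_i$ to a new vertex $c_i$, and attach two leaves to each $c_i$. Then $H_1=H$, and $H_k$ has m = 5k+1, s = 2k+1 and τ = 2k. Thus

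$$p:=p^*=\frac1{2k+1},\qquad q:=q^*=\frac{k+1}k\,p\le2p.$$

We show that (p,q) ∈ P. Take a partition with $C_0,C_1$ independent, and give the vertices of $C_0,C_1,C_2$ the costs 0, p, q.

The four vertices consisting of $y_i$, $c_i$ and its two leaves always cost at least p in total. If $y_i\notin C_0$, they cost at least p + q. Indeed, if $c_i\in C_0$ they cost at least 3p, and otherwise $y_i$ and $c_i$ are not both in $C_1$.

If exactly j ≥ 1 of the $y_i$ lie in $C_0$, then at least j + 1 of the $a_i$ do not. These cost at least (j+1)p ≥ jq. In all cases the total cost is at least k(p+q) = 1.

So equality holds in (5) for every $H_k$. For k = 3 we have (p,q) = (1/7, 4/21) and β₀ = 1/35. Comparing the four terms gives the stated formula.

**(d)** Take the 2 × 3 grid with rows $a_1a_2a_3$ and $b_1b_2b_3$ and rungs $a_ib_i$. Blow up the first row into independent sets of sizes 4, 1, 2, and the second into independent sets of sizes 2, 1, 4. The resulting graph F has m = 14 and s = 7.

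We first check that (1/7, 4/21) ∈ P′. Equivalently, every proper colouring with colours of costs 0, 3, 4 has total cost at least 21.

If $a_2$ or $b_2$ has cost 0, its seven neighbours cost at least 21. Otherwise, by symmetry, $a_2$ costs 3 and $b_2$ costs 4. The first blown-up rung costs at least 6. The third costs at least 8, since either both copies of $a_3$ cost 4, or all four copies of $b_3$ have positive cost. The total is again at least 21.

On the other hand, take $C_2=\{a_2,b_2\}$ and let $C_1$ consist of the copies of $b_1$ and $a_3$. This partition shows that

$$P\subseteq\{1/7\le p\le q,\ 4p+2q\ge1\}.$$

The polygon on the right has vertices (1/6, 1/6) and (1/7, 3/14), and β₀(1/7, 3/14) = 1/28.

Now let β = 1/32. By Lemma 7, all terms of types (i)–(iii) are at most max{196, 350, 348}/1024 = 175/512. Expression (iv) at (1/7, 4/21) is a lower bound for $\pi_F(1/32)$, and it equals 175/512 + 27/79872. So the maximum in Theorem 1 is attained only by type (iv). ∎

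## 6. Cliques: proof of Theorem 3

Let $F=K_r$. For a triple, let N denote 1 minus its value.

**Constructions.** The following β-feasible triples have N equal to (A), (B) and (C), respectively.

* (A) Join a looped vertex of weight 1/i and mass iβ to a loopless (r−i)-clique whose vertices have weight 0 and equal masses.
* (B) Take $K_{r-1}$ with equal masses. Split one vertex into two nonadjacent copies, one of which is looped and has weight 1/2 and mass 2β. All other weights are 0.
* (C) Put z = 1 − rβ and h = 1 − (r−1)z. Take a clique of r − 2 vertices, each of mass z. Join it to two nonadjacent vertices: a loopless one of mass z and a looped one of mass h. The former lies in no homomorphic image of $K_r$ and gets weight 0. All other weights are 1/r.

It remains to show that, in a minimal optimum, N is at least one of the listed terms.

**The pattern.** Suppose T is not complete, and use the notation of Lemma 6(c). If ℓ ≥ 2 and some vertex y lies in $Y_2$, then $v_1$ and y have at most ℓ − 2 ≤ r − 3 common neighbours. Adding the edge $v_1y$ would create no new $K_r$ and would increase the value, a contradiction.

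So $T-v_1$ is complete. The neighbourhood $U=K\setminus\{v_1\}$ of $v_1$ has at most r − 2 vertices, so $v_1$ lies in no $K_r$.

**The weights.** Let C = V(T) if T is complete, and let $C=V(T)\setminus\{v_1\}$ otherwise. If |C| < r, then w = 0 is a cover. By Lemma 6(b), T is then complete, so N ≥ 1/(r−1). This exceeds (A) with i = 1.

Otherwise, number C so that $w_1\le w_2\le\cdots$, and put $w_0=0$. For 1 ≤ j ≤ r, let $f_j$ equal 1/(r−j+1) on the vertices of C with index at least j, and 0 elsewhere. Each $f_j$ is a cover, and

$$w\ge\sum_{j=1}^r(r-j+1)(w_j-w_{j-1})f_j.$$

The coefficients are nonnegative and sum to $w_1+\dots+w_r\ge1$. Thus $f_j\cdot x\le\beta$ for some j. Replace w by this $f_j$ and put i = r − j + 1. Now exactly r − i vertices of C have weight 0, and the other vertices of C have total mass at most iβ < 1.

If T is complete, it follows that i < r and N ≥ (1−iβ)²/(r−i), as required.

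**The remaining optimization.** Suppose T is not complete. Since $v_1$ has weight 0, Lemma 6(b) shows that every vertex of Y has positive weight. Hence i ≥ 2, and U consists of r − i vertices of weight 0 and at most i − 2 others.

Write the total masses of these two groups as (r−i)a and (i−2)b. We omit the variable a if i = r, and the variable b if i = 2. Put $z=x_{v_1}$ and h = x(Y). By Cauchy–Schwarz,

$$N\ge\Phi:=z^2+2zh+(r-i)a^2+(i-2)b^2.$$

The variables are nonnegative and satisfy

$$z+h+(r-i)a+(i-2)b=1,\qquad h+(i-2)b\le i\beta.$$

Minimize Φ under these constraints, and among the minimizers choose one with z least. It suffices to bound this minimum from below.

If z = 0, then i < r and Φ ≥ (1−iβ)²/(r−i). If h = 0, then Φ ≥ 1/(r−1). So assume that z, h > 0.

Moving mass from z to h decreases Φ, so the second constraint is tight. Transferring mass between h and (i−2)b shows that b = z if i > 2. Transferring mass between z and (r−i)a shows that a = z + h if i < r. There are four cases.

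1. **i = 2.** Here h = 2β and z + h = 1/(r−1). So Φ equals (B), and β is in the stated range.

2. **i = r.** Here z = 1 − rβ and h = 1 − (r−1)z = r(r−1)β − r + 2 > 0. So Φ = (1−h²)/(r−1) equals (C), and β is in the stated range.

3. **i = 3 < r.** Here a = z + h = 3β and z = 1 − 3(r−2)β > 0. Thus β < 1/6 and h = 3(r−1)β − 1. Substitution gives
$$\Phi=6\beta-9(r-1)\beta^2=\frac{1-h^2}{r-1}.$$
Since h² ≤ 9β² ≤ 2β − β², we obtain Φ ≥ (1−β)²/(r−1).

4. **4 ≤ i < r.** All four variables are positive. Change (z,h,a,b) by $t\,(1,\,-(i-2),\,-\frac1{r-i},\,1)$. This preserves both constraints, so the linear term in the change of Φ vanishes. The coefficient of t² is $3-i+\frac1{r-i}\le0$. A small negative t therefore decreases z without increasing Φ, contradicting the choice of minimizer.

In every possible case, N is at least one of the listed terms. Together with (1) and the constructions, this proves Theorem 3. ∎
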